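\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,paralist}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The inscribability exponent of simplicial $3$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every simplicial $3$-polytope with $n$ vertices can be realized in a ball with at least
$(2n-5)^{\log_32}+2$ vertices on the bounding sphere. This is optimal up to a factor~$3$,
so the Gr\"unbaum--Jucovi\v{c} inscribability exponent of these polytopes is $\log_32$.
\end{abstract}

\section{Introduction}

\begin{quote}
\emph{If a polytope cannot be inscribed, how many of its vertices can still reach the sphere?}
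\end{quote}
Steinitz \cite{Steinitz} showed in 1928, answering a question of Steiner \cite{Steiner}, that some
simplicial $3$-polytopes have no realization with all vertices on a sphere. In 1974 Gr\"unbaum \&
Jucovi\v{c} \cite{GJ} proposed to measure this failure. Let $s(P)$ be the largest number of vertices
on the unit sphere in a realization of $P$ that is contained in the closed unit ball~$B$. The
\emph{inscribability exponent} of an infinite class of $3$-polytopes is
$\liminf \log s(P)/\log n(P)$, where $n(P)$ is the number of vertices. The upper bound
\[
\alpha:=\log_32=0.6309\ldots
\]
for this exponent goes back to their paper. It comes from simplicial polytopes, which leaves the question:
\begin{quote}
\emph{Can one always place about $n^\alpha$ vertices of a simplicial $3$-polytope on the sphere?}
\end{quote}

The case $s(P)=n(P)$ is well understood; see \cite{PZ} for a survey. Rivin \cite{Rivin} and Hodgson,
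Rivin \& Smith \cite{HRS} characterized it by linear inequalities, and Dillencourt \& Smith \cite{DS}
solved these inequalities by averaging Hamiltonian cycles. Gonska \& Ziegler \cite{GZ} proved that a
stacked polytope is inscribable exactly if its dual tree has maximal degree at most~$3$; by passing
to a binary subtree, this answers the question for stacked polytopes. For arbitrary simplicial
polytopes we know of no published lower bound that is a positive power of~$n$. We determine the
order of magnitude.

\begin{theorem}\label{thm:main}
Every simplicial $3$-polytope $P$ with $n$ vertices satisfies
\[ s(P)\ \ge\ (2n-5)^{\alpha}+2 .\]
For every $n\ge4$ there is one with $s(P)<3(2n-5)^\alpha+1$.
Thus the inscribability exponent of the simplicial $3$-polytopes is $\log_32$.
\end{theorem}

A projective transformation that preserves $B$ moves any interior point of $P$ to the origin.
Hence polarity gives the following equivalent statement.

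\begin{theorem}\label{thm:polar}
Every simple $3$-polytope with $n$ facets has a realization that contains $B$ and has at least
$(2n-5)^\alpha+2$ facets tangent to~$B$. This is optimal up to a factor~$3$.
\end{theorem}

The same exponent governs the longest cycles in graphs of $3$-polytopes, by theorems of Moon \&
Moser \cite{MM} and Chen \& Yu \cite{CY}. However, the vertices of a cycle cannot in general be put
on the sphere: the tetrahedron with all four facets stacked is Hamiltonian and not inscribable.
In Section~\ref{sec:tours} we therefore introduce \emph{tours}, which are paths with an acyclic system
of chords, and show that a tour does yield vertices on the sphere. Long tours are constructed in
Section~\ref{sec:lower}. Section~\ref{sec:upper} contains the upper bound. Our proof needs
triangular faces, and we make no claim about the exponent of the class of all $3$-polytopes.

\section{Triangulations and tours}\label{sec:tours}

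\subsection{Inscribed triangulations}

A \emph{triangulation} is a simple plane graph all of whose faces are triangles; a single triangle is
allowed. By Steinitz's theorem \cite[Sect.~13.1]{Gruenbaum}, the triangulations with at least four
vertices are the graphs of the simplicial $3$-polytopes. The vertices inside a $3$-cycle of a
triangulation, if there are any, form a connected set that is adjacent to all three corners.

Let $\delta U$ denote the set of edges with exactly one end in~$U$. We call positive edge weights
$\theta$ on a graph with at least four vertices \emph{admissible} if $\theta(\delta\{v\})=2$ for every
vertex $v$, and $\theta(\delta U)>2$ whenever both $U$ and its complement have at least two vertices.
Applied to the two ends of an edge $e$, this gives $\theta(e)<1$.

\begin{theorem}[Rivin \cite{Rivin}; {\cite[Thm.~1]{HRS}}]\label{thm:rivin}
A $3$-polytope whose graph has admissible weights has a realization with all vertices on the unit sphere.
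\end{theorem}

\begin{lemma}[contractions can be undone]\label{lem:contract}
Let the vertex set of a triangulation $T$ be partitioned into connected parts, and let $H$ be the
simple graph obtained by contracting the parts. If $H$ has admissible weights, then $T$ has a
realization in $B$ in which every part has a vertex on the sphere.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If all parts are singletons, apply
Theorem~\ref{thm:rivin}. Otherwise let $uv$ be an edge within a part.

Suppose that $uv$ lies in a separating triangle. This triangle meets only one part, or two adjacent
ones, so the edges of $H$ that leave these parts have total weight less than~$4$. As every cut has
weight at least~$2$, one side of the triangle contains no further part. Deleting the vertices on this
side keeps the parts connected and does not change~$H$. Realize the remaining triangulation by
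induction. By Steinitz's theorem and a projective transformation, the deleted side can be restored
as an arbitrarily flat cap over the triangle, with its vertices in the interior of~$B$.

Otherwise $T/uv$ is a triangulation. Realize it by induction, and let $p$ be the contracted vertex.
The edges from $p$ to the two common neighbors of $u$ and $v$ divide the facets at $p$ into two
nonempty intervals. The outer normals of these facets span the extreme rays of a pointed cone, in
cyclic order. So there is a nonempty open set of vectors $d$ that have positive inner product with the
normals of one interval and negative inner product with the others. Replacing $d$ by $-d$ exchanges
the intervals, so we may assume $\langle d,p\rangle<0$ if $p$ is on the sphere. For small
$\varepsilon>0$ the point $p+\varepsilon d$ lies in~$B$, beyond the facets of one interval and beneath
all other facets. Adding it to the polytope realizes~$T$.
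\end{proof}

\subsection{Tours}

From now on $T$ is a triangulation with outer triangle $abc$ and with a weight $w(f)\ge0$ for each
inner face~$f$. The graph $T^+$ has an additional vertex in each inner face, the \emph{center} of the
face, which is joined to its three corners.

\begin{definition}[tour]
Let $X,Y,Z$ be disjoint connected sets of vertices of~$T$. A \emph{tour} from $X$ to $Y$ with
\emph{base} $Z$ consists of \emph{nodes} $N_0\supseteq X,\ N_1,\dots,N_{m-1},\ N_m\supseteq Y$, where
$m\ge2$, and a \emph{base set} $Z'\supseteq Z$, all pairwise disjoint, with the following properties.
\begin{compactenum}[(1)]
\item Each node is a single center or a connected set of vertices of $T$, and $Z'$ is a connected set
of vertices of~$T$. Consecutive nodes are adjacent in~$T^+$.
\item Each inner node $N_i$ ($0<i<m$) has a chosen \emph{support}. This is an edge of $T^+$ from
$N_i$ either to $Z'$, or to a node $N_k$ that is not a center and has $|k-i|\ge2$. In the second case
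$N_i$ \emph{points to} $N_{k+1}$ if $k<i$, and to $N_{k-1}$ if $k>i$.
\item The pointers form no directed cycle.
\end{compactenum}
The \emph{value} of the tour is $\sum w(f)^\alpha$, summed over the faces whose centers are nodes.
\end{definition}

A pointer records the new endpoint in a P\'osa rotation \cite{Posa}. If a center is a node, then its
three corners lie in three different sets: the two adjacent nodes, and the set in which its support ends.

\begin{example}\label{ex:face}
If $T$ has only one inner face $f$, then $a$, the center of $f$, and $b$ form a tour with base $c$ and
value $w(f)^\alpha$.
\end{example}

\begin{proposition}\label{prop:sphere}
If $T$ has at least four vertices, and a tour from $a$ to $b$ with base $c$ has $N$ centers among its
nodes, then $s(T)\ge N+2$.
\end{proposition}

\begin{proof}
Let $T'$ be $T$ together with these $N$ centers. Distribute the unused vertices among the base set and
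the nodes that are not centers, keeping these sets connected, and contract all the sets. The resulting
graph $H$ has a Hamiltonian cycle $K=c\,v_0v_1\cdots v_m$ and the edge $v_0v_m$. As in \cite{DS}, we
obtain weights by starting from the incidence vector of a cycle.

Write $[uv]$ for the unit vector of an edge. Put $\xi_i=[v_ic]$ if $i\in\{0,m\}$ or if the support of
$N_i$ ends in the base set. If it ends in $N_k$, and $N_i$ points to $N_{k'}$, put
\[ \xi_i=[v_iv_k]-[v_kv_{k'}]+\xi_{k'} .\]
This recursion terminates by (3). The vector $\xi_i$ has weighted degree $1$ at $v_i$ and at $c$, and
$0$ elsewhere. For every interval $I$ of $v_0,\dots,v_m$ we claim
\[ \xi_i(\delta I)\ge \mathbf 1_I(v_i). \]
For the inductive step, note that if $v_k\notin I$, then the first two terms contribute
$\mathbf 1_I(v_i)-\mathbf 1_I(v_{k'})$. If $v_k\in I$ and $v_i\notin I$, they contribute at least~$0$.
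If $v_k,v_i\in I$, then $v_{k'}\in I$ and they contribute~$0$. Now let
\[ \eta=\sum_{i=1}^m\bigl(\xi_{i-1}+\xi_i-[v_{i-1}v_i]\bigr)+m\bigl([v_0v_m]-[v_0c]-[v_mc]\bigr). \]
All weighted degrees of $\eta$ vanish. It is nonnegative outside $K$ and positive on $v_0v_m$. For a
proper interval $I$ the last bracket contributes $0$ to $\eta(\delta I)$, so
$\eta(\delta I)\ge2(|I|-1)$. The cuts that do not come from intervals contain at least four edges
of~$K$. Hence for small $\varepsilon>0$ the nonnegative vector $\mathbf 1_K+\varepsilon\eta$ satisfies
the equations and the strict cut inequalities for admissible weights. It is positive on a connected
spanning subgraph that contains the triangle $cv_0v_m$, and the incidence matrix of such a subgraph
has full row rank. So we can give tiny positive weights to the remaining edges and correct the degrees
within this subgraph.

Apply Lemma~\ref{lem:contract} to $T'$ and then omit the centers, which have degree~$3$. This realizes
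$T$. No two centers are adjacent, so at least $N+1$ nodes are not centers. Each of these has a
vertex on the sphere, and so does the base set.
\end{proof}

A tour whose ends and base are the three outer vertices needs no outer edge. The next lemma will allow
us to add auxiliary faces along outer edges.

\begin{lemma}\label{lem:outer}
Let $f$ be an inner face of weight $0$ that contains an outer edge~$e$. A tour of positive value whose
ends and base are the outer vertices can be modified to avoid the center of $f$, keeping its other centers.
\end{lemma}

\begin{proof}
Suppose that the center is a node. Then $m\ge3$, since the value is positive. One of the two adjacent
nodes contains an endpoint of $e$, so by symmetry the center is~$N_1$. Then $N_2$ contains the corner
$q$ opposite to $e$, and the support of $N_1$ ends at the other endpoint $p$ of~$e$. Delete $N_1$. The
nodes $N_0$ and $N_2$ are adjacent, and pointers to $N_1$ become pointers to~$N_2$. If the pointers from
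$N_1$ led through $N_2$, we are done. Otherwise make $qp$ the support of $N_2$, so that $N_2$ points
where $N_1$ did.
\end{proof}

\subsection{Blocks}

Put $r=1/\alpha=\log_23$ and $x\oplus y=(x^\alpha+y^\alpha)^r$.

\begin{definition}[block]
A \emph{block of weight $\ell$} between disjoint connected sets $X,Y,Z$ is a set of further vertices of
$T^+$ such that, for each choice of a base among $X,Y,Z$, the other two sets are joined by a tour of value
at least $\ell^\alpha$ that uses only $X,Y,Z$ and the block.

For a block \emph{over} a further connected set $C$ we allow each of these tours to enlarge $C$ to a
connected set by vertices of the block, and to treat this as a second base set in which supports may end.
\end{definition}

Omitting the centers from a tour leaves a connected subgraph of~$T$. Thus any two of $X,Y,Z$ are joined
by a path of $T$ whose inner vertices lie in the block.

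\begin{lemma}\label{lem:glue}
Let $A,X,Y,Z$ be disjoint connected sets, with $Z$ adjacent to~$A$. Consider a block of weight $\ell$
between $A,X,Z$, possibly over $C$, and a block of weight $\ell'$ between $A,Y,Z$, where all these sets
are disjoint. Then the two blocks together with $Z$ form a block (over~$C$) of weight $\ell\oplus\ell'$
between $A,X,Y$.
\end{lemma}

\begin{proof}
For base $A$, concatenate the tours from $X$ to $Z$ and from $Z$ to $Y$. For base $Y$, concatenate the
tour from $A$ to $Z$ with base $Y$ and the tour from $Z$ to $X$ with base $A$, and merge the base set of
the latter into $N_0$. The supports that ended in this base set now give pointers to $N_1$, which creates
no cycle. Base $X$ is symmetric. In each case the node containing $Z$ is supported by an edge to~$A$.
\end{proof}

\subsection{Two inequalities}

Part (a) of the following lemma is also the source of the exponent in \cite{CY}.

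\begin{lemma}\label{lem:ineq}\mbox{}
\begin{compactenum}[\rm(a)]
\item For $x,y\ge0$ we have $x\oplus y\ge x+y+\min(x,y)$.
\item For $W,u,v\ge0$ put $p=W^\alpha$, $\sigma=u^\alpha$, $g=(W+u+v)^\alpha-p$ and
$\kappa=\min(p,g)-\sigma$. If $\kappa\ge0$, then $(v+\kappa^r)^\alpha\ge g+\kappa$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) follows by homogeneity, as $(\lambda+1)^r-\lambda^r$ is increasing and equals $2$ at $\lambda=1$.

(b) Since $v=(p+g)^r-p^r-\sigma^r$, the claim is
\[ (p+g)^r-p^r-(g+\kappa)^r\ \ge\ \sigma^r-\kappa^r .\]
For fixed $\kappa$ the left side is nondecreasing in both $p\ge\kappa$ and~$g$. So we may assume
$p=g=\sigma+\kappa$, and by homogeneity that this number is~$1$. It remains to show
$(1+\kappa)^r+(1-\kappa)^r\le2+\kappa^r$ for $0\le\kappa\le1$. The left side is
$2+\sum_{j\ge1}2\binom r{2j}\kappa^{2j}$. As $1<r<2$, the coefficients in this sum are positive, and
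they add up to $2^r-2=1$. So the left side is at most $2+\kappa^2\le2+\kappa^r$.
\end{proof}

\section{Every triangulation has a long tour}\label{sec:lower}

The lower bound of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:sphere} and part~(1) of the
next proposition, applied with weight $1$ on each of the $2n-5$ inner faces. Part~(2) is needed for the
induction.

Let $t$ be an inner vertex of $T$ that is adjacent to~$c$. Order the edges of $T^+$ at $c$ from $ca$ to
$cb$, and call those up to and including $ct$ \emph{early}. A tour from $a$ to $b$ with base $c$
\emph{catches} $t$ if $t\in N_k$ for some $k\ge2$, and the pointers lead from $N_{k-1}$, in zero or more
steps, to a node whose support is an early edge or ends in a component of $Z'\setminus\{c\}$ that is
joined to $c$ by an early edge.

\begin{proposition}\label{prop:tour}
Let $w$ be the total weight of $T$, and consider tours from $a$ to $b$ with base~$c$.
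\begin{compactenum}[\rm(1)]
\item There is a tour of value at least $w^\alpha$.
\item For each inner neighbor $t$ of $c$ and each $\tau>0$, one of the following holds.
\begin{compactenum}[\rm(i)]
\item There is a tour of value at least $(w+\tau)^\alpha-\tau^\alpha$ that catches $t$.
\item There is a tour of value at least $(w+\tau)^\alpha$, and there is a block of weight $\tau$ between
$t,b,c$ that does not contain $a$ and whose tours use no early edges.
\end{compactenum}
\end{compactenum}
\end{proposition}

The proof takes up the rest of this section. It is by induction on the number of inner faces, starting
from Example~\ref{ex:face}. We prove (2); for (1), ignore all references to $t$ and put $\tau=0$.

We sweep $T$ from the edge $ac$ towards~$b$. At each step there are three pieces, namely what has been
collected so far and two new \emph{pockets}. By Lemma~\ref{lem:ineq}(a) we can afford to lose the lightest
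one. If this is the collected piece, we keep one pocket in reserve as a block until the tour reaches its
far corner. The delicate case is that this corner disappears inside a later pocket. There we use (2),
with the corner in the role of~$t$.

\subsection{The sweep}

Let $x_0=a$, and let $x_1\ne b$ be the common neighbor of $a$ and $c$ for which the triangle $acx_1$ is
largest. The part of $T$ in this triangle is the \emph{upper pocket} of step~$0$. Deleting its inner
vertices gives $G_1$. In general $G_j$ is a triangulation with outer triangle $abc$ and a face $acx_j$,
in which $b$ and $x_j$ are the only common neighbors of $a$ and~$c$. Its other inner faces are called
\emph{live}. The neighbors of $a$ other than $c$ form the \emph{lower path} from $x_j$ to $b$, and the
neighbors of $c$ other than $a$ form the \emph{upper path}. These paths share only their ends.

In step $j\ge1$ choose $y\ne c$ and $y'\ne a$ such that the triangles $ax_jy$ and $cx_jy'$ of $G_j$ are
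largest. They bound the \emph{lower} and the \emph{upper pocket} (Figure~\ref{fig:sweep}). We \emph{take}
one of them and \emph{skip} the other, and $x_{j+1}$ is the corner $y$ or $y'$ of the one taken. If $x_j$
is adjacent to $b$, then $y=y'=b$ and the sweep ends. Otherwise $y,y',b$ are distinct. We then delete the
inner vertices of both pockets, and contract $x_j$ into $a$ if we took the upper pocket, and into $c$ if we
took the lower one. By the maximality of the pockets, the result $G_{j+1}$ again has the stated properties.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.85]
\coordinate (a) at (0,0); \coordinate (b) at (9,0); \coordinate (c) at (0,5);
\coordinate (x) at (1.2,2); \coordinate (y) at (4.6,.7); \coordinate (u) at (3.4,2.5);
\coordinate (z) at (2.1,1);
\fill[black!12] (a)--(x)--(y)--cycle; \fill[black!12] (c)--(x)--(u)--cycle;
\draw[very thick] (a)--(b)--(c)--cycle;
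\draw[thick] (a)--(x)--(y)--cycle (c)--(x)--(u)--cycle;
\draw[dashed] (a)--(z);
\foreach \p in {a,b,c,x,y,u,z} \fill (\p) circle (2pt);
\node[left] at (a) {$a$}; \node[right] at (b) {$b$}; \node[left] at (c) {$c$};
\node[left] at (x) {$x_j$}; \node[right] at (y) {$y$}; \node[below right] at (u) {$y'$};
\node[right] at (z) {$z$};
\end{tikzpicture}
\caption{The two pockets of $G_j$. The vertex $z$ is drawn as in Case~3 below.}\label{fig:sweep}
\end{figure}

Let $A_j$ and $C_j$ be the sets of vertices of $T$ that $a$ and $c$ represent in~$G_j$. Every live face is
a face of~$T$. If it is incident to $a$ or $c$ in $G_j$, then it has exactly one corner in $A_j\cup C_j$,
its \emph{label}. We list the live faces at $a$, and those at $c$, in the order from $x_j$ to~$b$.
The following facts are immediate by induction on~$j$.
\begin{compactenum}[(L1)]
\item In $T$, the vertex $x_j$ is adjacent to $x_{j-1}$ and to the first label of each list. Hence $A_j$
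and $C_j$ are connected.
\item A step removes an initial segment from each list, and puts new faces with label $x_j$ in front of
the list on the skipped side.
\item As long as $t$ is an inner vertex of $G_j$, the live faces at $c$ after the edge $ct$ are exactly
the faces of $T$ at $c$ after $ct$, and have label~$c$. Being adjacent to $c$, the vertex $t$ is never
inside a lower pocket.
\end{compactenum}

\subsection{The route}

Before step $j\ge1$ we have an index $i<j$ and a \emph{route}: a sequence of nodes as in a tour, with first
node $A\ni a$ and base set $C\ni c$, in which the last node also has a support. The vertices
$x_i,\dots,x_j$ lie in distinct nodes, in this order, with $x_j$ in the last one. Every label other than
$x_i,\dots,x_{j-1}$ lies in $A$ or in $C$, according to its list. We start in step $0$ with $i=0$,
$A=\{a\}$, $C=\{c\}$ and the single node $A$, and take the upper pocket.

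The route is \emph{closed} or \emph{open}, and initially it is closed. In a closed route all consecutive
nodes are adjacent. In an open route the second node contains $x_i$ and need not be adjacent to $A$, and
we require instead:
\begin{compactenum}[(O1)]
\item No support ends in $A$. Moreover $A\subseteq A_i$, $C_i\subseteq C$ and $x_i\in A_j$.
\item There is an inner vertex $z$ of the lower path such that the live faces at $a$ before the edge $az$
have their labels among $x_i,\dots,x_{j-1}$, and those after it have their labels in~$A$.
\item We hold a block over $C_i$ of weight $\ell>0$ between $A,x_i,z$. It is disjoint from the route,
from $C$, and from the corners and centers of all live faces.
\end{compactenum}
For a closed route put $\ell=0$. We use three operations.

\paragraph{Appending.}
When we take a pocket, the induction hypothesis gives a tour in it from $x_j$ to $x_{j+1}$, whose base is
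its corner $a$ or~$c$. We read an edge at this corner as an edge of $T^+$ to the label of a face of the
pocket that contains it, using the earlier face if there are two. Each component of the base set minus the
corner is joined to the corner by an edge. Choose one, which is early if possible when part (2) is used,
and add the component to the set that contains the corresponding label. Merge the first node of the tour
with the last node of the route, and support the new last node by the edge from $x_{j+1}$ to the corner.
Every new node points to a new node as before, or to an old node, or is supported in~$C$. So no cycle arises.

\paragraph{Installing.}
Suppose that $z$ has become part of a node $N$ after the node of $x_i$, and that the pointers from the
predecessor of $N$ lead to a support in $C$ without passing a support in~$A$. Then we insert, at the
beginning of the route, the tour of the block from $A$ to $x_i$ with base $z$, and merge its base set
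into~$N$. Its supports to this base set now give pointers to the predecessor of $N$, so again no cycle arises.
The route is now closed, and its value has grown by at least~$\ell^\alpha$. Whenever a step would end with an
open route and $z=x_{j+1}$, we install the block; this is possible by~(O1).

\paragraph{Restarting.}
Given a connected set $A$ with $a\in A\subseteq A_j$ that contains all labels after the edge $ay$, and a
block over $C_j$ between $A,x_j,y$, we may abandon the route. We put $i=j$, $C=C_j$ and $z=y$, begin with
the nodes $A$ and $\{x_j\}$, support $x_j$ in $C$ by (L1), and take the upper pocket. The new route is open.

\paragraph{The vertex $t$.}
The sweep meets $t$ in one of three ways.
\begin{compactitem}
\item If $t=x_{j+1}$, then $t$ lies in the new last node.
\item If $t$ is inside a skipped upper pocket, we add the inner vertices of this pocket to the node of~$x_j$.
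\item If $t$ is inside an upper pocket that we take, we apply (2) to this pocket with $t$ and~$\tau$.
In case (ii) we add the upper path from $y'$ to $b$, without $b$, to the resulting block. By (L3) this gives
the block required in (ii) for~$T$.
\end{compactitem}
Except in this case (ii), the route now catches~$t$. Indeed, by (L3) all edges of $T^+$ at $c$ that were used
before are early, and early edges of the pocket become early edges of $T^+$ or lead to sets constructed
before. We then \emph{count} $t$ until the next restart. Appending and installing do not affect the
pointers involved, so the route catches $t$ as long as it is counted.

\subsection{Two constructions of blocks}

\begin{lemma}\label{lem:grow}
Suppose that the route is open and that $z$ is inside the lower pocket of step $j$, which has weight~$v$.
Then there is a block over $C_j$ of weight $\ell+v$ between $A,x_j,y$ with which we can restart.
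\end{lemma}

\begin{proof}
The set $M=A_j\cap\{x_i,\dots,x_{j-1}\}$ contains $x_i$, and it is connected by (L1) and (O2). Split the
corner $a$ of the lower pocket into two vertices $M$ and $A$, where $M$ receives the faces before $az$ and
$A$ the others. Insert a face $AMz$ of weight $\ell$ and a face $AMx_j$ of weight~$0$. This gives a
triangulation with outer triangle $Ax_jy$. It is smaller than $T$, which also contains the pockets of steps
$0$ and $i\ge1$. By induction it has a tour of value at least $(\ell+v)^\alpha$ for each choice of base, and by
Lemma~\ref{lem:outer} this tour can avoid the center of $AMx_j$. Everything it uses exists in $T^+$,
except possibly the edge $AM$ and the center $o$ of $AMz$.

If $o$ is not a node, add to $A$ the inner vertices of a path to $x_i$ through the old block. This provides
the edge~$AM$.

If $o$ is a node, then $A$, $M$ and $z$ lie in different sets. If $AM$ is a support, it belongs to the node
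of $M$, and we replace it by an edge from $x_i$ to $C_i$, which exists by (L1). If $AM$ joins consecutive
nodes, then up to reversal $A\subseteq N_0$, $M\subseteq N_1$ and $o=N_2$. In this case we move $N_1$ into
the second base set $C_j$, to which it is adjacent, and support $o$ by its edge to~$M$. Pointers to $N_1$ become
pointers to $o$, which has no pointer itself. Now the edge $AM$ is no longer used. Finally, replace $o$ by
the tour of the old block that has the same two ends and whose base is the third corner. The new nodes
point to each other or to where $o$ pointed, so no cycle arises.

The new block consists of the old one, the set $M$, and the inner vertices and centers of the lower pocket.
No live face of $G_{j+1}$ has its label in $M$, by (O2).
\end{proof}

\begin{lemma}\label{lem:witness}
If $t$ is counted before step $j$, and the upper pocket of this step has weight at least $\tau$, then the
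block required in {\rm(ii)} exists.
\end{lemma}

\begin{proof}
Either $t=x_h$ with $h\le j$, or $t$ is inside the upper pocket of a step $h<j$. Let $Z$ consist of
$\{x_h,\dots,x_{j-1}\}\setminus\{a\}$ and, in the second case, the inner vertices of that pocket. Then
$Z\cup\{x_j\}$ is connected and contains $t$, and the same holds for $Z$ if it is nonempty. By (L2) and
(L3), the list at $c$ consists of some faces with labels in $Z$, followed by faces of $T$ at $c$ after the
edge~$ct$. The last of these contains the edge~$cb$. We distinguish three cases according to the labels in
the upper pocket of step~$j$.
\begin{compactenum}[(I)]
\item All labels are $c$. Apply (1) to the pocket. Enlarge its corner $x_j$ to $Z\cup\{x_j\}$, and its
corner $y'$ to the upper path from $y'$ to~$b$.
\item All labels lie in $Z$. Then $y'\ne b$. Apply (1) to the pocket, and let $Z$ play the role of its
corner~$c$. Enlarge the corner $x_j$ to the whole lower path. Enlarge the corner $y'$ by $c$ and by the upper
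path up to the predecessor of $b$, which is joined to $c$ by an edge that is not early.
\item Both kinds occur, and they change at an edge $cq$. Split the corner $c$ accordingly into $Z$ and $c$,
and insert faces $Zcq$ and $Zx_jy'$ of weight~$0$. The result has outer triangle $Zy'c$. It is smaller than $T$,
since $j\ge2$. Apply (1) to it, and use Lemma~\ref{lem:outer} for the two new faces. Enlarge $y'$ as in~(I).
\end{compactenum}
In each case the three corners become disjoint connected sets that contain $t$, $b$ and $c$ in some order,
and (1) applies to each choice of base. Neither $a$ nor an early edge is used.
\end{proof}

\subsection{The choice of the pocket}

\begin{proof}[Proof of Proposition~\ref{prop:tour}]
Let $U^\alpha$ be the value of the route, plus $\tau^\alpha$ if $t$ is counted, and put $W=\ell\oplus U$.
We maintain the following invariant.
\begin{quote}
$W$ is at least the total weight of all pockets so far, plus $\tau$ once the sweep has met~$t$.
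\end{quote}
Let $v$ and $u$ be the weights of the current lower and upper pocket, where we include $\tau$ in $u$ if $t$ is
inside the upper pocket. By induction, taking the upper pocket adds at least $u^\alpha$ to $U^\alpha$, and
taking the lower one with a tour from (1) adds at least~$v^\alpha$. If $t=x_{j+1}$, then counting it increases
$W$ by at least~$\tau$. So the invariant holds after step $0$, and it suffices to raise $W$ to $W+u+v$ in each
later step.

\smallskip\noindent
\emph{Case 1: $W<\min(u,v)$.}
By (1) the lower pocket gives a block of weight $v$ between $A_j,x_j,y$. Restart with it. The new $W$ is at
least $v\oplus u$, which suffices by Lemma~\ref{lem:ineq}(a).

\smallskip\noindent
\emph{Case 2: $W\ge\min(u,v)$, and the route is closed or $z$ is not inside the lower pocket.}
Take the heavier pocket. If the route is open, this uses no label in $A$, by (O2). The new $W$ is at least
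$W\oplus\max(u,v)$, which suffices by Lemma~\ref{lem:ineq}(a).

\smallskip\noindent
\emph{Case 3: $W\ge\min(u,v)$, the route is open, and $z$ is inside the lower pocket.}
Define $p,\sigma,g,\kappa$ as in Lemma~\ref{lem:ineq}(b). We have to raise $W^\alpha$ from $p$ to $p+g$.

If $\sigma\ge g$, take the upper pocket, add the inner vertices of the lower pocket to the node of $x_j$, and
install the block. So assume $\sigma<g$. Then $u\le W$, for otherwise $v\le W<u$, and
Lemma~\ref{lem:ineq}(a) gives $\sigma\ge g$. Hence $\kappa\ge0$, and
\begin{equation}\label{eq:key}
(v+\kappa^r)^\alpha\ \ge\ g+\kappa .
\end{equation}
We will apply (2) to the lower pocket, with $x_j,y,a,z$ in the roles of $a,b,c,t$. If we append a tour that
catches $z$, then we can install the block. Indeed, by (O2) the early edges of the pocket lead to the nodes of
$x_i,\dots,x_{j-1}$, and by (O1) the pointers from there reach $C$ without passing a support in~$A$.

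\begin{compactenum}[(3a)]
\item \emph{$g\le p$.} Here $\kappa=g-\sigma>0$. Apply (2) with $\kappa^r$ in place of $\tau$.
In case (i) the tour has value at least $g$ by \eqref{eq:key}; append it and install the block.
In case (ii) we obtain, by (O2), a block of weight $\kappa^r$ between $z,y,A$ inside the lower pocket.
By Lemma~\ref{lem:glue} it combines with the old block to a block of weight $\ell\oplus\kappa^r$ between
$A,x_i,y$. Take the upper pocket and let $y$ be the new~$z$. Then (O1)--(O3) persist, and $W^\alpha$ grows by
at least $\kappa+\sigma=g$.

\item \emph{$g>p$ and $U>u$.} Here $\ell^\alpha=p-U^\alpha<p-\sigma=\kappa$. Apply (2) with $\ell$ in place
of $\tau$, and append the resulting tour. In case (i) install the block. In case (ii) close the route by
adding to $A$ the inner vertices of a path to $x_i$ through the block. Either way the new $W^\alpha$ is at least
\[ U^\alpha+(v+\ell)^\alpha=p+(v+\ell)^\alpha-\ell^\alpha\ \ge\ p+(v+\kappa^r)^\alpha-\kappa\ \ge\ p+g, \]
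since $(v+x)^\alpha-x^\alpha$ is nonincreasing in~$x$.

\item \emph{$g>p$ and $U\le u$.} Here $\ell\ge\kappa^r$. Restart with the block of Lemma~\ref{lem:grow}.
By \eqref{eq:key} the new $W^\alpha$ is at least $(v+\ell)^\alpha+\sigma\ge g+\kappa+\sigma=g+p$.
\end{compactenum}
\smallskip

If the route is open before the last step, then $z$ is inside the lower pocket. So this step either closes the
route or ends with $z=y=b$, in which case the block is installed. Thus we finish with a tour from $a$ to $b$
with base $c$, and $U=W\ge w+\tau$. If $t$ is still counted, we have~(i). Otherwise the tour has value at least
$(w+\tau)^\alpha$, and it remains to find the block for~(ii). If $t$ was never counted, we obtained it when the
sweep met~$t$. If $t$ was counted until a restart, then $U\ge\tau$ before that step. Restarts occur only in
Cases 1 and (3c), where $u\ge U$, so Lemma~\ref{lem:witness} provides the block.
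\end{proof}

\section{A larger exponent is impossible}\label{sec:upper}

It remains to prove the upper bound of Theorem~\ref{thm:main}. We use Steinitz's obstruction \cite{Steinitz},
which is the three-dimensional case of the degree condition in \cite{GZ}, in a form that allows vertices
inside the ball.

\begin{lemma}\label{lem:four}
Let $P\subset B$ be a simplicial $3$-polytope with four pairwise adjacent vertices. Their six edges cut the
boundary of $P$ into four regions, and at least one of these has no vertex on the sphere in its interior.
\end{lemma}

\begin{proof}
Otherwise choose such a vertex in each region, and let $Q$ be the convex hull of the eight vertices. The six
edges are edges of $Q$ as well, so $Q$ is a tetrahedron with all four facets stacked. View $B$ as the Klein
model of hyperbolic space. The exterior dihedral angles of $Q$ are positive. They sum to $2\pi$ at a vertex on
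the sphere, where the link is a Euclidean polygon, and to less at any other vertex, where it is a spherical
one. So the twelve edges at the four chosen vertices have total angle $8\pi$. Each of them ends at a vertex of
the tetrahedron. Together with the six other edges they give a sum greater than $8\pi$ at these four vertices,
a contradiction.
\end{proof}

\begin{proposition}
For every $n\ge4$ there is a stacked $3$-polytope $P$ with $n$ vertices and $s(P)<3(2n-5)^\alpha+1$.
\end{proposition}

\begin{proof}
Let $k\ge1$ be minimal with $3^k\ge2n-5$. Start with a triangle, and in each of $k$ rounds subdivide some of the
inner faces into three triangles by a new vertex. As $(3^k-1)/2\ge n-3$, we can arrange that the result has
exactly $n$ vertices. Consider a realization in~$B$. Call an inner vertex \emph{full} if each of the three
triangles that it creates has a vertex on the sphere in its interior. By induction, a triangle that is
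subdivided for at most $h$ rounds and contains no full vertex has at most $2^h-1$ such vertices in its interior.

If no vertex is full, then at most $2^k+2\le3\cdot2^{k-1}+1$ vertices lie on the sphere. If some vertex is full,
then by Lemma~\ref{lem:four} no vertex outside the triangle that it subdivides lies on the sphere, and no
other vertex inside this triangle is full. Then the number of vertices on the sphere is at most
$4+3(2^{k-1}-1)=3\cdot2^{k-1}+1$. Finally, $2^{k-1}=(3^{k-1})^\alpha<(2n-5)^\alpha$.
\end{proof}

\end{document}
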